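\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Approximation theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the $C^{1,1}$ regularity of geodesics]{A short proof of the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chu--Tosatti--Weinkove real Hessian estimate for the complex Monge--Amp\`ere equation, and hence of the $C^{1,1}$ regularity of weak geodesics. At the maximum point of the test function, we extend the maximizing direction to a holomorphic vector field whose weighted length is stationary. The bad third order term, which is the main difficulty in earlier proofs, then does not arise.
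\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $m$, and let $\vp_0,\vp_1$ be smooth K\"ahler potentials. Put $\Sigma=\{1\le|\tau|\le e\}\subset\mathbb C$, and let $\pi:X\times\Sigma\to X$ be the projection. The \emph{weak geodesic} from $\vp_0$ to $\vp_1$ is the unique bounded $\pi^*\omega_X$-plurisubharmonic solution, in the sense of Bedford--Taylor \cite{BT}, of
\[
(\pi^*\omega_X+\ddbar\Phi)^{m+1}=0,\qquad \Phi|_{|\tau|=1}=\vp_0,\qquad \Phi|_{|\tau|=e}=\vp_1 .
\]

\begin{theorem}[Chu--Tosatti--Weinkove \cite{CTW}]\label{geo}
The weak geodesic $\Phi$ belongs to $C^{1,1}(X\times\Sigma)$, up to and including the boundary.
\end{theorem}

This follows from an a priori estimate that does not depend on a positive lower bound for the right hand side. Throughout, $\nabla$ is the Levi-Civita connection and $\nabla^2$ is the real Hessian.

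\begin{theorem}\label{est}
Let $(M,g)$ be a compact Hermitian manifold of complex dimension $n$, with fundamental form $\omega$ and smooth, possibly empty, boundary. Let $\vp,F\in C^\infty(M,\mathbb R)$ satisfy
\begin{equation}\label{MA}
\tilde\omega:=\omega+\ddbar\vp>0,\qquad \tilde\omega^n=e^F\omega^n .
\end{equation}
Suppose that
\[
|\vp|,\ |d\vp|,\ |dF|\le K\ \text{ and }\ \nabla^2F\ge-Kg\ \text{ on }M,\qquad |\nabla^2\vp|\le K\ \text{ on }\partial M .
\]
Then $|\nabla^2\vp|\le C$ on $M$, where $C$ depends only on $(M,g)$ and $K$.
\end{theorem}

Theorem \ref{est} contains \cite[Theorem 1.2]{CTW}, where $g$ is K\"ahler and $C$ also depends on $\sup_M\Delta\vp$.

\subsection*{Previous results}
Chen \cite{Ch} constructed $\Phi$ and bounded its Laplacian. B\l ocki \cite{Bl} proved Theorem \ref{geo} when $X$ has nonnegative bisectional curvature. Berman \cite{Be} proved $C^{1,1}$ regularity in the $X$ directions when $[\omega_X]$ is integral. The general case is due to Chu, Tosatti and Weinkove \cite{CTW}. In general $\Phi$ is not $C^2$ \cite{LV,DL}.

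The proof in \cite{CTW} is the simplest one I know of, and its scheme is followed in later extensions such as \cite{CTW2}. It applies the maximum principle to
\[
\log\lambda_1(\nabla^2\vp)+h(|d\vp|^2)-A\vp,
\]
after a perturbation that makes the largest eigenvalue $\lambda_1$ simple. This produces a negative third order term. The heart of the proof, \cite[Lemma 2.2]{CTW}, absorbs that term using the second derivatives of the eigenvalue function, the concavity of $\log\det$, the special choice of $h$, and the Laplacian bound. The longer arguments of \cite{CTW0,Chu} need no Laplacian bound and cover almost Hermitian manifolds.

\subsection*{What is new}
The statements above are known; the proof of Theorem \ref{est} is new. It has no third order terms to absorb. It also uses no eigenvalue perturbation, no derivatives of eigenvalues, no auxiliary function $h$, no Laplacian bound and no K\"ahler condition. It does use the integrability of the complex structure.

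The idea is as follows. We maximize, up to a gradient term, the product
\[
\frac{e^{-A\vp}}{|V|^2}\cdot\nabla^2\vp(V,V).
\]
When the linearized operator is applied to this product, the bad third order term is the cross term between the derivatives of the two factors. But we are free to choose how the maximizing vector $V$ is extended to nearby points. Since the Monge--Amp\`ere operator is invariant under biholomorphisms, a holomorphic extension is as good as a constant one for differentiating the equation. We choose the holomorphic extension so that the first factor has a critical point. Then the cross term is zero.

The other ingredients are classical. The weight $e^{-A\vp}$ comes from Aubin and Yau \cite{Au,Ya}. Maximizing a second derivative over directions, with a gradient term added, is Pogorelov's method, used for this problem in \cite{Bl}. Differentiation along holomorphic flows goes back to \cite{BT} and is used in \cite{Be}. Varying the direction of differentiation to gain a favourable term is in the spirit of Krylov's quasi-derivatives \cite{Kr}.

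Section \ref{sec2} proves Theorem \ref{est} and quotes no other result. Section \ref{sec3} deduces Theorem \ref{geo} from Chen's approximation, as in \cite{CTW}.

\section{Proof of Theorem \ref{est}}\label{sec2}

Add a constant to $\vp$ so that $0\le\vp\le2K$. The letter $C$, the symbol $O(\cdot)$ and the word ``bounded'' refer to constants depending only on $(M,g)$ and $K$. Write $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ and $\tilde g_{j\bar k}=g_{j\bar k}+\partial_j\partial_{\bar k}\vp$. Put
\[
L=\tilde g^{j\bar k}\partial_j\partial_{\bar k},\qquad T=1+\tilde g^{j\bar k}g_{j\bar k},\qquad\text{so that}\qquad L\vp=n+1-T .
\]

At an interior point $p$ we use holomorphic coordinates $z^j=x^{2j-1}+ix^{2j}$ centred at $p$, with the vectors $\partial/\partial x^a$ orthonormal at $p$. Thus $g_{j\bar k}(p)=\frac12\delta_{jk}$. We obtain these coordinates by complex affine changes from a fixed finite atlas, so the derivatives of $g$ at $p$ of order at most three are bounded in terms of $(M,g)$. At $p$ we have $|\tilde g^{j\bar k}|\le2T$. Hence there is a constant $A\ge1$, depending only on $(M,g)$, such that
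\begin{equation}\label{A}
L\log|v|^2\le(A-1)T\quad\text{at }p
\end{equation}
for every nonzero real vector field $v$ with constant coefficients. Here and below, lengths of tangent vectors are measured by $g$. We write $\vp_a=\partial\vp/\partial x^a$ and
\[
E=\sum_{a=1}^{2n}\tilde g^{j\bar k}\,\partial_j\vp_a\,\partial_{\bar k}\vp_a\ \ge0 .
\]

In the chart we identify real tangent vectors with elements of $\mathbb C^n$. Since $g$ is Hermitian, $|c\xi|=|c|\,|\xi|$ for $c\in\mathbb C$. A real vector field $V$ is \emph{holomorphic} if it is a holomorphic map to $\mathbb C^n$. Its local flow then consists of biholomorphisms. As usual, $Vf$ denotes the real directional derivative.

\subsection*{Step 1. Differentiating the equation}

\begin{lemma}\label{lem}
Let $V$ be a holomorphic vector field near $p$ whose derivatives of orders $0$ to $3$ are bounded at $p$. Then at $p$,
\begin{align}
L\big(\nabla^2\vp(V,V)\big)&\ge-E-CT,\label{a}\\
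L|d\vp|^2&\ge E-CT,\label{b}\\
|\nabla^2\vp|&\le2E+C.\label{c}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta_t$ be the flow of $V$. Let $G(t)$ and $H(t)$ be the Hermitian matrices of $\theta_t^*\omega$ and $\theta_t^*\tilde\omega$ at $p$. Since $\theta_t$ is holomorphic, pulling back \eqref{MA} gives
\[
H=G+\big(\partial_j\partial_{\bar k}(\vp\circ\theta_t)(p)\big),\qquad
\log\det H=\log\det G+F(\theta_t(p)).
\]
Here $G(0)=\frac12I$. The derivatives $G'(0)$ and $G''(0)$ are bounded, because they involve only $g$ and $V$. With $S=H^{-1}H'$ we have
\[
(\log\det H)'=\tr S,\qquad(\log\det H)''=\tr(H^{-1}H'')-\tr(S^2).
\]
So differentiating once and twice at $t=0$ gives
\begin{equation}\label{diff}
L(V\vp)=VF+O(T),\qquad L(VV\vp)=VVF+\tr(S^2)+O(T).
\end{equation}
The matrix $S$ is similar to a Hermitian matrix, so $\tr(S^2)\ge0$. Also $VVF=\nabla^2F(V,V)+(\nabla_VV)F\ge-C$. The first identity in \eqref{diff} applies equally to the fields $\partial/\partial x^a$. Therefore
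\begin{equation}\label{basic}
L\vp_a=O(T),\qquad L(VV\vp)\ge-CT .
\end{equation}

Now $\nabla^2\vp(V,V)=VV\vp-Y^a\vp_a$, where $Y=\nabla_VV$. The functions $Y^a$ and $g^{ab}$ are bounded at $p$ together with two derivatives. The product rule, \eqref{basic}, and the Cauchy--Schwarz inequality for $\tilde g^{j\bar k}$ give
\begin{align*}
L(Y^a\vp_a)&=Y^aL\vp_a+\vp_aLY^a+2\Re\big(\tilde g^{j\bar k}\partial_jY^a\,\partial_{\bar k}\vp_a\big)\\
&=O(T+\sqrt{TE}),\\
L(g^{ab}\vp_a\vp_b)&=2E+2g^{ab}\vp_bL\vp_a+\vp_a\vp_bLg^{ab}+4\vp_b\Re\big(\tilde g^{j\bar k}\partial_jg^{ab}\,\partial_{\bar k}\vp_a\big)\\
&=2E+O(T+\sqrt{TE}).
\end{align*}
Since $C\sqrt{TE}\le E+C^2T$, this proves \eqref{a} and \eqref{b}.

Finally, let $N$ be the Hilbert--Schmidt norm of $(\partial^2\vp/\partial x^a\partial x^b)$ at $p$. Then $\sum_{a,j}|\partial_j\vp_a|^2=N^2/4$, and the eigenvalues of $(\tilde g_{j\bar k})$ are at most $(1+N)/2$. Hence $2E\ge N^2/(1+N)\ge N-1$. Since $|\nabla^2\vp|\le N+C$, this proves \eqref{c}.
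\end{proof}

\subsection*{Step 2. The maximum principle}

Put $B=1+2(n+1)A$. For $x\in M$ and $0\ne\xi\in T_xM$, define
\[
Q(x,\xi)=e^{-A\vp(x)}\,\frac{\nabla^2\vp(\xi,\xi)}{|\xi|^2}+B\,|d\vp|^2(x).
\]
It suffices to prove $Q\le C$. Indeed, this gives $\nabla^2\vp\le Cg$, while $\tilde\omega>0$ and $|d\vp|\le K$ give $\tr_g\nabla^2\vp\ge-C$. Together these bound all eigenvalues of $\nabla^2\vp$.

Let $Q$ attain its maximum at $(p,v)$ with $|v|=1$, and put $\lambda=\nabla^2\vp(v,v)$. If $p\in\partial M$ or $\lambda\le0$, we are done. Otherwise take coordinates at $p$ as above, extend $v$ with constant coefficients, and set
\[
\rho=A\vp+\log|v|^2,\qquad \ell(z)=\sum_j\partial_j\rho(p)\,z^j,\qquad V=e^{-\ell}\,v .
\]
The field $V$ is holomorphic and $V(p)=v$. The coefficients of $\ell$ are bounded because $|d\vp|\le K$, so Lemma \ref{lem} applies to $V$. Consider the weight
\[
w=\frac{e^{-A\vp}}{|V|^2}=e^{\,2\Re\ell-\rho}.
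\]
The function $2\Re\ell$ is exactly the linear part of $\rho$ at $p$, and $L$ annihilates it. By \eqref{A} and $L\vp=n+1-T$, we therefore have, at $p$,
\begin{equation}\label{w}
0<w\le1,\qquad dw=0,\qquad Lw=-wL\rho\ge wT-(n+1)A .
\end{equation}

The smooth function
\[
x\longmapsto Q(x,V(x))=w\,\nabla^2\vp(V,V)+B|d\vp|^2
\]
has a local maximum at $p$. Apply $L$ there. Since $dw(p)=0$, \emph{the product rule has no cross term}. Using \eqref{w}, \eqref{a} and \eqref{b}, and then \eqref{c} and $T\ge1$, we obtain
\begin{align*}
0&\ge\lambda\,Lw+w\,L\big(\nabla^2\vp(V,V)\big)+B\,L|d\vp|^2\\
&\ge w\lambda T-(n+1)A\lambda+(B-1)E-CT\\
&=(w\lambda-C)T+(n+1)A\,(2E-\lambda)\\
&\ge(w\lambda-C')T .
\end{align*}
Hence $w(p)\lambda\le C'$, and $\max Q\le C'+BK^2$. This proves Theorem \ref{est}. \qed

\begin{remark}
Chu \cite{Chu} obtained the estimate with the hypotheses on $F$ replaced by $|df|\le K$ and $\nabla^2f\ge-Kg$, where $f=e^{F/n}$. He needed a new test function to produce more positive third order terms. On Hermitian manifolds the proof above covers this case too, because the hypotheses on $F$ are used only to pass from \eqref{diff} to \eqref{basic}. The arithmetic--geometric mean inequality gives $n/f\le T$, so $|dF|\le KT$. Moreover $\tr(S^2)\ge\frac1n(\tr S)^2$ and $\tr S=VF+O(1)$. Thus
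\[
VVF+\tr(S^2)\ge VVF+\tfrac1n(VF)^2-CT=\frac nf\,VVf-CT\ge-C'T,
\]
and \eqref{basic} holds as before.
\end{remark}

\section{Proof of Theorem \ref{geo}}\label{sec3}

We use the standard smooth approximation, as in \cite{CTW}. For $X\times\Sigma$ it is due to Chen \cite{Ch}, building on \cite{CKNS,Gu}. For the form below, see \cite[Theorem B and its proof]{Bo}; for flat boundary, see also \cite[Theorems 1.3, 1.4 and their proofs]{Bl}. It gives no uniform bound on the real Hessian in the interior.

\begin{known}
Let $(M^n,\omega)$ be a compact connected K\"ahler manifold with nonempty smooth boundary that is weakly pseudoconcave (for example, Levi-flat). For $0<\ve\le1$ there is $u_\ve\in C^\infty(M)$ with
\[
\omega+\ddbar u_\ve>0,\qquad(\omega+\ddbar u_\ve)^n=\ve\,\omega^n,\qquad u_\ve|_{\partial M}=0,
\]
and $\|u_\ve\|_{C^1(M)}+\sup_{\partial M}|\nabla^2u_\ve|$ is bounded independently of $\ve$.
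\end{known}

We first recover \cite[Corollary 1.3]{CTW}.

\begin{corollary}\label{cor}
Let $M$ be as in the approximation theorem. Let $\eta$ be a smooth closed real $(1,1)$-form, and let $\psi\in C^\infty(M)$ satisfy $\eta+\ddbar\psi>0$. Then the Dirichlet problem
\[
\eta+\ddbar\Phi\ge0,\qquad(\eta+\ddbar\Phi)^n=0,\qquad\Phi|_{\partial M}=\psi|_{\partial M}
\]
has a unique bounded solution, and it belongs to $C^{1,1}(M)$.
\end{corollary}

\begin{proof}
Take $u_\ve$ as above for the K\"ahler form $\omega=\eta+\ddbar\psi$. Since $F=\log\ve$ is constant, Theorem \ref{est} bounds $\|u_\ve\|_{C^2(M)}$ independently of $\ve$. By the Arzel\`a--Ascoli theorem, $u_\ve$ converges in $C^1(M)$ along a sequence $\ve\to0$ to some $u\in C^{1,1}(M)$. The Monge--Amp\`ere operator is continuous under uniform convergence \cite{BT}, so $\Phi=\psi+u$ is a solution. Uniqueness is the standard comparison principle \cite{BT,Bl,Bo}.
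\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
We may assume that $X$ is connected. The manifold $M=X\times\Sigma$ has Levi-flat boundary. Put $t=\log|\tau|$ and
\[
\psi=(1-t)\vp_0+t\vp_1+\Lambda\,t(t-1).
\]
This function has the boundary values of $\Phi$. Write $\omega_j=\pi^*(\omega_X+\ddbar\vp_j)$ for $j=0,1$. Since $\ddbar t=0$,
\[
\pi^*\omega_X+\ddbar\psi=(1-t)\omega_0+t\omega_1+2\Re\big(i\,\partial t\wedge\bar\partial(\vp_1-\vp_0)\big)+2\Lambda\,i\,\partial t\wedge\bar\partial t .
\]
This form is positive when the constant $\Lambda$ is large. Now apply Corollary \ref{cor} with $\eta=\pi^*\omega_X$.
\end{proof}

\end{document}
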